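\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[breaklinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hz}{\widehat{z}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hS}{\widehat{S}}
\allowdisplaybreaks

\begin{document}
\title{Strong laws of large numbers for a branching process with arbitrary types and a random environment in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
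Asmussen and Hering [Z. Wahrsch. Verw. Gebiete {\bf 36} (1976), 195--212] extended the almost sure part of the Kesten--Stigum theorem to a general type space, assuming that the normalized means converge uniformly in the initial type. Later strong laws replace uniformity by a spectral gap, a mixing estimate or a bound on the spread of the population, together with moment conditions. We show that none of these is needed. Suppose that the mean kernel of a supercritical process has a positive eigenfunction $h$ and an eigenmeasure $\nu$ with $\nu(h)=1$. Then the strong law holds for a test function dominated by $h$ as soon as its normalized mean converges pointwise to the expected limit. We assume neither irreducibility nor any moment beyond the first, and we allow a stationary ergodic environment. In a constant environment, if the means converge for all such functions, the law extends to the whole of $L^1(\nu)$. As consequences we obtain the strong law for supercritical branching diffusions and superdiffusions under product-criticality alone, and for countable-type Galton--Watson processes and balanced P\'olya urns under positive recurrence alone.
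\end{abstract}

\section{Introduction}

Multitype branching processes describe populations whose members carry a position, a size, an age or some other trait. They include branching diffusions and, through classical embeddings, superprocesses and P\'olya urns. The basic limit theorem in the supercritical case is due to Kesten and Stigum (1966, \cite{KS}). Let $Z_n$ be the counting measure of the types in generation $n$. Suppose that there are finitely many types and that the mean matrix is primitive, with Perron root $\rho>1$ and right and left eigenvectors $h$ and $\nu$, normalized by $\nu(h)=1$. Then
\begin{equation}\label{slln}
 \rho^{-n}Z_n(f)\longrightarrow W\nu(f)\quad\mbox{almost surely (a.s.), where } W=\lim_n\rho^{-n}Z_n(h).
\end{equation}

When there are infinitely many types, the natural substitute for the Perron--Frobenius theorem is the convergence of the means from a given initial type $x$:
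\begin{equation}\label{means}
 \rho^{-n}\E_xZ_n(f)\longrightarrow h(x)\nu(f).
\end{equation}
This is an ergodic property of a Markov chain, called the spine. The problem studied here is whether \eqref{means} alone implies \eqref{slln}. The obstacle is that the population keeps reaching new types, from which the convergence in \eqref{means} may be arbitrarily slow.

For countably many types, Moy (1967, \cite{Moy}) proved convergence in mean square under a second moment condition. Asmussen and Hering (1976, \cite{AH}) proved \eqref{slln} on a general space, assuming that the relative error in \eqref{means} tends to zero uniformly in $x$ and $f\geq0$. Chen and Shiozawa (2007, \cite{CS}) treated symmetric motions with a spectral gap. For product-critical branching diffusions, Engl\"ander, Harris and Kyprianou (2010, \cite{EHK}) obtained convergence in $L^1$ under a moment condition, and a.s.\ convergence under a further condition relating the spread of the population to the speed of mixing of the spine.

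For superdiffusions, weak laws were proved by Engl\"ander and Turaev (2002, \cite{ET}) and by Engl\"ander and Winter (2006, \cite{EW}). Liu, Ren and Song (2013, \cite{LRS}) proved the strong law under intrinsic ultracontractivity. Eckhoff, Kyprianou and Winkel (2015, \cite{EKW}) derived it from moment conditions and from the strong law for an embedded branching diffusion, which is a hypothesis of their theorem.

More recently, Andr\'e and Duchamps (2025, \cite{AD}) found the sharp condition for $W$ to be non-degenerate with countably many types. They proved convergence of the types in probability, and a.s.\ under additional conditions. Bansaye, Berah and Cloez (2025, \cite{BBC}) proved \eqref{slln} under an $L\log L$ condition, when the mean semigroup converges in a weighted total variation norm. For finitely many types in a random environment, see Grama, Liu and Pin (2023, \cite{GLP}). To our knowledge, the implication from \eqref{means} to \eqref{slln} has remained open, even for countably many types and for branching diffusions.

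Our first objective is to prove this implication. We do so for one test function at a time, on an arbitrary measurable space and in a stationary ergodic environment, with no moment condition beyond the first. When $W$ is non-degenerate the converse also holds, so the hypothesis cannot be weakened.

Our second objective is to enlarge the class of test functions to $L^1(\nu)$ and to pass to continuous time. In particular, we remove the conditions on moments, spread and mixing from the a.s.\ convergence in \cite{EHK} and \cite{EKW}.

We start from the method by which Gao and Liu (2016, \cite{GL}), following Asmussen and Kaplan (1976, \cite{AK}), found exact rates in the central limit theorem for a branching random walk in a random environment. They cut the tree at an intermediate generation $k_n$, control the fluctuation around the conditional mean by truncation, and evaluate the conditional mean by a uniform Edgeworth expansion. We keep the cut and the truncation. As no uniform estimate is available here, we follow each line of descent beyond generation $k_n$ and \emph{stop it at the first type from which the mean has already converged}. By Birkhoff's theorem, the spine a.s.\ meets such a type before time $n$, for all large $n$. An observation of Harris and Roberts (2014, \cite{HR}) carries this almost sure property over to the population, and no rate of convergence is required.

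The plan is the following. Section \ref{sec2} contains the model and the statements. In Section \ref{sec3} we fix notation and prove three lemmas, and in Section \ref{sec4} we study the limit $W$. The three theorems are proved in Sections \ref{sec5}, \ref{sec6} and \ref{sec7}.

\section{The model and the main results}\label{sec2}

\subsection{The model}
Let $(\Theta,\tau)$ be a probability space with an ergodic measure-preserving map $\theta$. A point $\xi\in\Theta$ is called an \emph{environment}; the main example is a stationary ergodic sequence, with $\theta$ the shift. The environment is \emph{constant} if $\Theta$ is a single point. Types belong to a measurable space $(E,\mathcal E)$.

Given $\xi$, the process starts from one particle $\varnothing$ of type $x$. A particle $u$ of generation $n$ and type $X_u$ is replaced by $N_u\in\{0,1,\dots,\infty\}$ children $ui$, of types $X_{ui}$. The law of $(N_u,X_{u1},X_{u2},\dots)$ is a measurable function of $(\theta^n\xi,X_u)$; the types of siblings may be dependent. Let $\T_n$ be the set of particles of generation $n$, and $\F_n$ the $\sigma$-field generated by generations $0,\dots,n$. Given $\F_n$, the particles of $\T_n$ reproduce independently. For $z=(\xi,x)$ we denote by $\P_z$ the law of the process and by $\E_z$ its expectation. Put
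\[
 Z_n(f)=\sum_{u\in\T_n}f(X_u),\qquad M_\xi f(x)=\E_{\xi,x}Z_1(f).
\]

\subsection{Main results}
Our standing assumption is that there are functions $h_\xi:E\to(0,\infty)$, numbers $m_\xi>0$ and measures $\nu_\xi$ on $E$, measurable in all their arguments, such that
\begin{equation}\label{H}
 M_\xi h_{\theta\xi}=m_\xi h_\xi,\qquad \nu_\xi M_\xi=m_\xi\nu_{\theta\xi},\qquad \nu_\xi(h_\xi)=1,\qquad 0<\int\ln m\,d\tau<\infty .
\end{equation}
We write $h(z)=h_\xi(x)$, and abbreviate $h_{\theta^n\xi}$, $\nu_{\theta^n\xi}$, $m_{\theta^n\xi}$ to $h_n$, $\nu_n$, $m_n$. Set
\[
 \Pi_n=m_0\cdots m_{n-1},\qquad W_n=\Pi_n^{-1}Z_n(h_n),\qquad \pi(d\xi,dx)=\tau(d\xi)\,h_\xi(x)\nu_\xi(dx).
\]
Then $(W_n,\F_n)$ is a nonnegative martingale of mean $h(z)$, and we call its limit $W$. ``For a.e.\ $z$'' refers to the probability $\pi$.

For $u\in\T_n$ let $z_u=(\theta^n\xi,X_u)$ and $Y_u=\sum_ih(z_{ui})$. The \emph{spine} is the sequence $(\hz_0,\hY_0,\hz_1,\hY_1,\dots)$ whose law $\Q_z$ is defined as follows: $\hz_0=z$, and given $(\hz_0,\hY_0,\dots,\hz_n)$ the pair $(\hY_n,\hz_{n+1})$ has law $\kappa(\hz_n,\cdot)$, where
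\begin{equation}\label{kappa}
 \kappa(z,B)=\frac1{m_\xi h(z)}\,\E_z\sum_{u\in\T_1}h(z_u)\one_B(Y_\varnothing,z_u).
\end{equation}

We begin with a dichotomy for $W$. It combines the spine criteria for non-degeneracy (\cite{LPP,BK}; see also \cite{AD}) with a zero--one law of Tanny (1974, \cite{Tanny}).

\begin{prop}\label{prop}
Assume \eqref{H}. For a.e.\ $z$, one of the following holds:
\begin{enumerate}
\item[(a)] $n^{-1}\ln^+\hY_n\to0$ $\Q_z$-a.s., and $W_n\to W$ in $L^1(\P_z)$;
\item[(b)] $\limsup_n n^{-1}\ln^+\hY_n=\infty$ $\Q_z$-a.s., and $W=0$ $\P_z$-a.s.
\end{enumerate}
Case (a) holds for a.e.\ $z$ if $\int\tau(d\xi)\,m_\xi^{-1}\int\nu_\xi(dx)\,\E_{\xi,x}[Y_\varnothing\ln^+Y_\varnothing]<\infty$.
\end{prop}

Call $x$ \emph{regular for $\xi$} if $\Pi_n^{-1}\E_{\xi,x}Z_n(h_n\one_{B_n})\to0$ for every sequence of sets with $\nu_n(B_n)=0$. This holds, for instance, when $M_\xi(x,\cdot)$ is absolutely continuous with respect to $\nu_1$.

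\begin{thm}\label{th1}
Assume \eqref{H}. Let $(\xi,x)\mapsto f_\xi(x)$ be measurable with $f/h$ bounded, and write $f_n=f_{\theta^n\xi}$. If
\begin{equation}\label{mean}
 \Pi_n^{-1}\E_zZ_n(f_n)-h(z)\nu_n(f_n)\xrightarrow{n\to\infty}0\quad\mbox{for a.e. }z,
\end{equation}
then for a.e.\ $z$,
\begin{equation}\label{strong}
 \Pi_n^{-1}Z_n(f_n)-W\nu_n(f_n)\xrightarrow{n\to\infty}0\quad\P_z\mbox{-a.s.}
\end{equation}
Moreover, for $\tau$-a.e.\ $\xi$, \eqref{strong} holds for every $x$ that is regular for $\xi$. Conversely, if \eqref{strong} and case (a) hold for a.e.\ $z$, then \eqref{mean} holds.
\end{thm}

In the remaining statements the environment is constant. We write $\rho$ for $m$, and $\pi=h\nu$. Consider the condition
\begin{equation}\label{E}
 \rho>1,\quad Mh=\rho h,\quad \nu(h)=1,\quad \rho^{-n}M^nf(x)\to h(x)\nu(f)\ \mbox{ for all $x$ and all measurable $|f|\le h$.}
\end{equation}

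\begin{thm}\label{th2}
Assume \eqref{E}. The convergence $\rho^{-n}Z_n(f)\to W\nu(f)$ holds $\P_x$-a.s.
\begin{enumerate}
\item[(i)] for every $x$, if $f/h$ is bounded;
\item[(ii)] for $\nu$-a.e.\ $x$, if $f\in L^1(\nu)$ and $\mathcal E$ is countably generated.
\end{enumerate}
\end{thm}

We turn to continuous time. Let $E$ be Polish, and let $(Z_t,\F_t)_{t\ge0}$ be a time-homogeneous measure-valued Markov process with mean semigroup $T_tf(x)=\E_{\delta_x}Z_t(f)$. Assume that for some $\lambda>0$, some function $h>0$ and some measure $\nu$,
\begin{equation}\label{Ec}
 T_th=e^{\lambda t}h,\quad \nu(h)=1,\quad e^{-\lambda t}T_tf(x)\to h(x)\nu(f)\ \mbox{ for all $x$ and all measurable $|f|\le h$.}
\end{equation}
We consider two kinds of processes.

In a \emph{particle system}, $Z_0=\delta_x$ and $Z_t$ counts the positions of countably many particles. A particle alive at time $t$ has exactly one ancestor at each time $s\le t$, possibly itself, and the position of this ancestor is right-continuous in $s$. Given $\F_t$, the particles alive at time $t$ start independent copies of the system from their positions.

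In a \emph{superprocess}, $Z_0$ is any measure with $0<Z_0(h)<\infty$, and there are kernels $\ell_t$ and $\Lambda_t$ such that
\begin{equation}\label{super}
 -\ln\E_\mu e^{-Z_t(f)}=\mu\ell_t(f)+\int\big(1-e^{-\eta(f)}\big)\,\mu\Lambda_t(d\eta),\qquad f\ge0,\quad \mu(h)<\infty,
\end{equation}
where $\eta$ ranges over the measures with $0<\eta(h)<\infty$. This is the canonical form of the Laplace functional (\cite[Section 2.1]{Li}). We exclude deterministic evolutions by requiring $\nu\Lambda_t\ne0$ for $t>0$.

Put $\mu_t(g)=e^{-\lambda t}Z_t(hg)$, $P_tg=e^{-\lambda t}h^{-1}T_t(hg)$ and $\pi=h\nu$. Let $W$ be the limit of the martingale $\mu_t(E)$.

\begin{thm}\label{th3}
Let $(Z_t)$ be a particle system or a superprocess satisfying \eqref{Ec}, and let $g$ be bounded and measurable. For every initial state:
\begin{enumerate}
\item[(i)] $\mu_{n\delta}(g)\to W\pi(g)$ a.s., for each $\delta>0$;
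\item[(ii)] $\mu_t(g)\to W\pi(g)$ a.s., provided that $\|P_sg-g\|_\infty\to0$ as $s\to0$;
\item[(iii)] a.s.\ $\mu_t\to W\pi$ weakly. For a superprocess we assume here that $E$ is locally compact and that the proviso of (ii) holds on $C_c(E)$.
\end{enumerate}
In (ii) and (iii), $t\to\infty$ along the rationals. This restriction can be dropped in (ii) if $\mu_t(g)$ is right-continuous. It can be dropped in (iii) if $\mu_t$ is weakly right-continuous, or if $E$ is locally compact and $\mu_t$ is vaguely right-continuous.
\end{thm}

We give three consequences. For the first, let $D\subset\R^d$ be a domain and $\mathcal L=\frac12\nabla\cdot a\nabla+b\cdot\nabla$, where $a$ is symmetric positive definite and $a,b$ are locally $C^{1,\alpha}$. Let $\beta$ be locally H\"older continuous. The operator $\mathcal L+\beta-\lambda$ is \emph{product-critical} if it is critical and its ground state $h$ and the adjoint ground state $\tilde h$ can be normalized by $\int_Dh\tilde h\,dx=1$ (see \cite{Pinsky}).

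\begin{cor}\label{cor1}
Let $(Z_t)$ be a particle system or a superprocess on $D$ with vaguely right-continuous paths, whose mean semigroup is the Feynman--Kac semigroup of $\mathcal L+\beta$ on $D$. Suppose that $\mathcal L+\beta-\lambda$ is product-critical and $\lambda>0$. Then a.s., simultaneously for all Lebesgue-a.e.\ continuous measurable $f$ with $f/h$ bounded,
\[
 e^{-\lambda t}Z_t(f)\xrightarrow{t\to\infty}W\int_Df\tilde h\,dx .
\]
\end{cor}

\begin{cor}\label{cor2}
Let $E$ be countable. Suppose that the mean matrix $M$ is irreducible, aperiodic and positive recurrent with Perron value $\rho>1$, so that $Mh=\rho h$, $\nu M=\rho\nu$ and $\nu(h)=1$ for some positive $h,\nu$. Then for every $x$ and every $f\ge0$ with $\nu(f)<\infty$,
\[
 \sum_{y\in E}f(y)\,\big|\rho^{-n}Z_n(\{y\})-W\nu(\{y\})\big|\xrightarrow{n\to\infty}0\quad\P_x\mbox{-a.s.}
\]
\end{cor}

\begin{cor}\label{cor3}
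Let $J$ be a positive Harris recurrent Markov kernel on a Polish space, with invariant law $\pi$, and let $U_0$ be a probability measure. At step $n\ge1$, draw a colour $c_n$ with law $U_{n-1}/n$ and put $U_n=U_{n-1}+J(c_n,\cdot)$. Then $U_n(g)/n\to\pi(g)$ a.s.\ for each bounded measurable $g$.
\end{cor}

\begin{rem}
For these urns, Mailler and Marckert (2017, \cite{MM}) proved convergence in probability for ergodic kernels. Almost sure convergence was obtained under uniform ergodicity in \cite{BJT} and under Lyapunov conditions in \cite{MV}.
\end{rem}

\begin{rem}
The class $L^1(\nu)$ in Theorem \ref{th2} is optimal. Indeed, if $f\ge0$ and $\nu(f)=\infty$, then (i) applied to $f\wedge Kh$ shows that $\rho^{-n}Z_n(f)\to\infty$ on $\{W>0\}$. In case (b) all our limits are zero, and we do not look for another norming.
\end{rem}

\begin{rem}
Theorem \ref{th1} fails without the invariant probability $\pi$. Take as types the finite lists $(e_0,\dots,e_n)$ of infinite sequences of signs. Each particle has two children, and each child appends to the list of its parent a new sequence of independent fair signs. Thus $h=1$ and $\rho=2$. Put $j(n)=\lfloor\log_2\log_2n\rfloor$, and let $f(e_0,\dots,e_n)$ be the $n$th sign of $e_{j(n)}$ if $n\ge4$, and $0$ otherwise. From every initial type, $\E_xZ_n(f)=0$ for all large $n$. But from a list of length one, the events $\{Z_n(f)=2^n\}$, $n\ge4$, are independent and have probabilities $2^{-2^{j(n)}}\ge1/n$. Hence $\limsup_n2^{-n}Z_n(f)=1$ a.s.

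Now adjoin a type $\partial$ that produces two copies of itself, with $f(\partial)=0$, and take $\nu=\delta_\partial$. This shows that exceptional initial types can occur in \eqref{strong}, even if \eqref{mean} holds everywhere.
\end{rem}

\section{Notation and preliminary lemmas}\label{sec3}

\subsection{Notation}
For $u\in\T_n$ put $L_u=h(z_u)/\Pi_n$, so that $W_n=\sum_{u\in\T_n}L_u$, and let $u_j$ be the ancestor of $u$ in generation $j$. The transition kernel $P$ of the chain $(\hz_n)$ satisfies
\begin{equation}\label{P}
 h(z)P^ng(z)=\E_z\sum_{u\in\T_n}L_u\,g(z_u).
\end{equation}
By \eqref{H} we have $\pi P=\pi$, so $(\hz_n,\hY_n)_{n\ge0}$ is stationary under $\Q_\pi=\int\pi(dz)\Q_z$.

Put $\hS_j=\hY_j/\Pi_{j+1}$, and fix $r$ with $\exp(-\int\ln m\,d\tau)<r<1$. By Birkhoff's theorem,
\begin{equation}\label{Pi}
 n^{-1}\ln\Pi_n\longrightarrow\int\ln m\,d\tau\qquad\mbox{for $\tau$-a.e. }\xi .
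\end{equation}

Let $F$ be a bounded measurable function of the spine. Integrating out the coordinates after $\hz_n$ with the kernel $\kappa$ gives a function $Q_nF$ of $(\hz_0,\hY_0,\dots,\hY_{n-1},\hz_n)$, which is defined everywhere. For $u\in\T_n$, let $Q_nF(u)$ be its value at $(z_{u_0},Y_{u_0},\dots,Y_{u_{n-1}},z_u)$. Define
\[
 W_n[F]=\sum_{u\in\T_n}L_u\,Q_nF(u).
\]
This is linear and increasing in $F$, and $W_n[1]=W_n$. We have
\begin{equation}\label{incr}
 W_{j+1}[F]=\sum_{v\in\T_j}\Delta_v,\qquad \Delta_v=\sum_iL_{vi}\,Q_{j+1}F(vi).
\end{equation}
Given $\F_j$, the variables $\Delta_v$ are independent, and by \eqref{kappa} their means are $L_vQ_jF(v)$. Hence $(W_n[F])_{n\ge0}$ is a $\P_z$-martingale of mean $h(z)\Q_z[F]$.

\subsection{Three lemmas}
The first lemma is a form of the result of Harris and Roberts \cite{HR}.

\begin{lem}\label{transfer}
If $0\le F_n\le1$ and $F_n\to0$ $\Q_z$-a.s., then $\sup_{k\ge0}W_k[F_n]\to0$ $\P_z$-a.s.
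\end{lem}
\begin{proof}
Let $F_n^*=\sup_{l\ge n}F_l$. The variables $\sup_kW_k[F_n^*]$ decrease with $n$. By the maximal inequality for nonnegative martingales,
\[
 \P_z\Big(\sup_kW_k[F_n^*]>\varepsilon\Big)\le\varepsilon^{-1}h(z)\,\Q_z[F_n^*]\longrightarrow0 .
\]
Thus they tend to zero a.s.
\end{proof}

\begin{lem}\label{second}
Let $k<n$ and $a_k,\dots,a_{n-1}>0$. Suppose that $|F|\le1$, and that $F=0$ unless $\hS_j\le a_j$ for all $k\le j<n$. Then
\[
 \E_z\big(W_n[F]-W_k[F]\big)^2\le h(z)\sum_{j=k}^{n-1}a_j .
\]
\end{lem}
\begin{proof}
Let $k\le j<n$ and $v\in\T_j$, and put $S_v=\sum_iL_{vi}=Y_v/\Pi_{j+1}$. Since $Q_{j+1}F$ vanishes when $\hS_j>a_j$, we have $|\Delta_v|\le S_v\one_{\{S_v\le a_j\}}$ in \eqref{incr}. So $\E_z(\Delta_v^2\,|\,\F_j)\le a_j\E_z(S_v\,|\,\F_j)=a_jL_v$. By conditional independence,
\[
 \E_z\big(W_{j+1}[F]-W_j[F]\big)^2\le a_j\E_zW_j=a_jh(z).
\]
The lemma follows because martingale increments are orthogonal.
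\end{proof}

\begin{lem}\label{gaps}
Let $A$ be a measurable set of trajectories of the spine, and let $A_j$ be the event that $(\hz_{j+i},\hY_{j+i})_{i\ge0}\in A$. Then $\Q_\pi$-a.s.\ on $A$ the following holds: for all $0<a<b$ and all large $n$, the event $A_j$ occurs for some $j\in[an,bn]$.
\end{lem}
\begin{proof}
By Birkhoff's theorem, $n^{-1}\sum_{j<n}\one_{A_j}$ converges a.s.\ to $\chi=\Q_\pi(A\,|\,\mathscr I)$, where $\mathscr I$ is the invariant $\sigma$-field. Hence the number of indices in question is $(b-a)\chi n+o(n)$. Finally, $\Q_\pi(A\cap\{\chi=0\})=\Q_\pi[\chi\one_{\{\chi=0\}}]=0$.
\end{proof}

\section{The limit of the martingale $\{(W_n,\F_n)\}$}\label{sec4}

\begin{proof}[Proof of Proposition \ref{prop}]
We first prove the dichotomy for the spine. Let $I=\{n^{-1}\ln^+\hY_n\to0\}$. The $\hY_i$ are a.s.\ finite, so on the event $\{\limsup_nn^{-1}\ln^+\hY_n<\infty\}$ there is an integer $K$ for which
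\[
 A=\{\ln^+\hY_i\le K(i+1)\mbox{ for all }i\ge0\}
\]
occurs. Let $0<\varepsilon<1$. By Lemma \ref{gaps}, $\Q_\pi$-a.s.\ on $A$, for all large $n$ the event $A_j$ occurs for some $j\in[(1-\varepsilon)n,n]$. This gives $\ln^+\hY_n\le K(\varepsilon n+1)$. Thus, $\Q_\pi$-a.s., either $I$ occurs or the upper limit is infinite.

Put $\varphi(z)=\Q_z(I)$. As $I$ is invariant under the shift, L\'evy's theorem gives $\varphi(\hz_n)\to\one_I$ $\Q_\pi$-a.s. By stationarity, $\varphi(z)\in\{0,1\}$ for a.e.\ $z$. From now on we also assume that \eqref{Pi} holds.

Suppose that $\Q_z(I)=1$. Then $\sup_jr^{-j}\hS_j<\infty$ $\Q_z$-a.s. Let $F_n$ be the indicator of $\{\hS_j\le Kr^j\mbox{ for all }j<n\}$. By Lemma \ref{second}, the variables $W_n[F_n]\le W_n$ are bounded in $L^2$, hence uniformly integrable. Therefore
\[
 \E_zW\ge\limsup_n\E_zW_n[F_n]=h(z)\,\Q_z\Big(\sup_jr^{-j}\hS_j\le K\Big).
\]
Letting $K\to\infty$ we get $\E_zW=h(z)$, and Scheff\'e's lemma gives convergence in $L^1$.

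Suppose instead that $\limsup_nn^{-1}\ln^+\hY_n=\infty$ $\Q_z$-a.s. Then $\sup_j\hS_j=\infty$ $\Q_z$-a.s. Now let $F_n$ be the indicator of $\{\hS_j\le K\mbox{ for all }j<n\}$. By Lemma \ref{transfer}, $W_n[F_n]\to0$ a.s. Since $Y_v/\Pi_{j+1}\le W_{j+1}$ for $v\in\T_j$, we have $W_n=W_n[F_n]$ on $\{\sup_jW_j\le K\}$. As $K$ is arbitrary, $W=0$ a.s.

The integral in the last assertion equals $\Q_\pi[\ln^+\hY_0]$. If it is finite, then $\Q_\pi(I)=1$ by the Borel--Cantelli lemma.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec5}

\subsection{The main decomposition}
We may assume that $|f|\le h/2$. Put
\[
 g(\xi,x)=\frac{f_\xi(x)}{h_\xi(x)}-\nu_\xi(f_\xi),\qquad G_n=g(\hz_n),\qquad k_n=\lfloor n/2\rfloor .
\]
Then $|g|\le1$ and $W_n[G_n]=\Pi_n^{-1}Z_n(f_n)-W_n\nu_n(f_n)$. By \eqref{P}, the hypothesis \eqref{mean} says that $P^ng\to0$ $\pi$-a.e. We write
\begin{equation}\label{dec}
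 \Pi_n^{-1}Z_n(f_n)-W\nu_n(f_n)=\mathbb A_n+\mathbb B_n+\mathbb C_n,
\end{equation}
where
\[
 \mathbb A_n=W_n[G_n]-W_{k_n}[G_n],\qquad
 \mathbb B_n=W_{k_n}[G_n]=\sum_{u\in\T_{k_n}}L_u\,P^{n-k_n}g(z_u),\qquad
 \mathbb C_n=(W_n-W)\nu_n(f_n).
\]
Clearly $\mathbb C_n\to0$ a.s. The other two terms are the subject of the next lemmas.

\subsection{Proof of the theorem}

\begin{lem}\label{lemA}
Under \eqref{H}, $\mathbb A_n\to0$ $\P_z$-a.s.\ for a.e.\ $z$.
\end{lem}

\begin{lem}\label{lemB}
Under \eqref{H} and \eqref{mean}, $\mathbb B_n\to0$ $\P_z$-a.s.\ for a.e.\ $z$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemA}]
In case (b) of Proposition \ref{prop} we have $|\mathbb A_n|\le W_n+W_{k_n}\to0$. Assume case (a) and \eqref{Pi}. Let $F_n$ be the indicator of $\{\hS_j\le r^j\mbox{ for }k_n\le j<n\}$, so that $F_n\to1$ $\Q_z$-a.s. Define the truncated term
\[
 \overline{\mathbb A}_n=W_n[G_nF_n]-W_{k_n}[G_nF_n].
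\]
By Lemma \ref{transfer}, $|\mathbb A_n-\overline{\mathbb A}_n|\le2\sup_kW_k[1-F_n]\to0$ a.s. By Lemma \ref{second},
\[
 \sum_n\E_z\overline{\mathbb A}_n^{\,2}\le\frac{h(z)}{1-r}\sum_nr^{k_n}<\infty .
\]
Hence $\overline{\mathbb A}_n\to0$ a.s.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemB}]
Fix $\varepsilon>0$ and consider the event
\[
 \Gamma_n=\big\{|P^{n-j}g(\hz_j)|>\varepsilon\ \mbox{ for all }k_n\le j\le n\big\}.
\]

\noindent{\bf Step 1.} We show that $\one_{\Gamma_n}\to0$ $\Q_z$-a.s.\ for a.e.\ $z$. The sets
\[
 H_l=\Big\{z:\ \sup_{i\ge l}|P^ig(z)|\le\varepsilon\Big\}
\]
increase to a set of full $\pi$-measure. So, $\Q_\pi$-a.s., $\hz_0\in H_l$ for some $l$. Apply Lemma \ref{gaps} to the events $\{\hz_0\in H_l\}$. For this $l$ and all large $n$, there is $j\in[n/2,3n/4]$ with $\hz_j\in H_l$. If also $n\ge4l$, then $n-j\ge l$, and $\Gamma_n$ does not occur. The claim follows by Fubini's theorem.

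\medskip
\noindent{\bf Step 2.} Start the chain at time $k_n$ from an arbitrary state $z'$. Then $(P^{n-j}g(\hz_j))_{k_n\le j\le n}$ is a martingale bounded by $1$. Stop it when its modulus is first at most $\varepsilon$, or at time $n$ if this never happens. By optional stopping,
\[
 |P^{n-k_n}g(z')|\le\varepsilon+Q_{k_n}\one_{\Gamma_n}\qquad\mbox{when }\hz_{k_n}=z' .
\]
This holds for every $z'$. Summing over $u\in\T_{k_n}$ with the weights $L_u$, we obtain
\[
 |\mathbb B_n|\le\varepsilon W_{k_n}+W_{k_n}[\one_{\Gamma_n}].
\]
By Step 1 and Lemma \ref{transfer}, $\limsup_n|\mathbb B_n|\le\varepsilon W$ a.s. It remains to let $\varepsilon\to0$ along a sequence.
\end{proof}

By \eqref{dec}, these two lemmas prove \eqref{strong} for a.e.\ $z$.

We next treat regular initial types. Let $G=\{z:\P_z(W_n[G_n]\to0)=1\}$, so that $\pi(G)=1$. For $\tau$-a.e.\ $\xi$, the sets $B_k=\{y:(\theta^k\xi,y)\notin G\}$ satisfy $\nu_k(B_k)=0$ for all $k$. Fix such a $\xi$ and a regular $x$, and let $V$ be a finite set of labels of length $k$.

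By the branching property, the descendants of each $v\in V\cap\T_k$ with $z_v\in G$ contribute $o(1)$ to $W_n[G_n]$, a.s. The contribution of the remaining particles is bounded by the sum of their weights $L_u$, which is a nonnegative martingale in $n\ge k$. By Fatou's lemma,
\[
 \E_z\limsup_n|W_n[G_n]|\le\E_z\sum_{v\in\T_k\setminus V}L_v+\Pi_k^{-1}\E_zZ_k(h_k\one_{B_k}).
\]
Let $V$ increase to the set of all labels of length $k$, and then let $k\to\infty$. The right-hand side tends to zero, so \eqref{strong} holds at $z=(\xi,x)$.

Finally, the left-hand side of \eqref{strong} is bounded by $W_n+W$, which is uniformly integrable in case (a). Taking expectations proves the converse. \qed

\section{Proof of Theorem \ref{th2}}\label{sec6}

Applying \eqref{E} to $\rho^{-1}Mf$ gives $\nu M=\rho\nu$, so \eqref{H} holds. Applying it to $h\one_B$, where $B$ is the union of a sequence of $\nu$-null sets, shows that every $x$ is regular. Thus (i) follows from Theorem \ref{th1}.

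For (ii), write $\mu_n(g)=\rho^{-n}Z_n(hg)=\sum_{u\in\T_n}L_ug(X_u)$. We shall prove the following bound.

\begin{lem}\label{lemmax}
Assume \eqref{E}, with $\mathcal E$ countably generated. There is a constant $c$ such that, for every $g\ge0$ in $L^1(\pi)$ and for $\nu$-a.e.\ $x$,
\[
 \limsup_n\mu_n(g)\le c\,W\pi(g)\qquad\P_x\mbox{-a.s.}
\]
\end{lem}

Part (ii) follows at once. Put $g=f/h$, apply (i) to $g\one_{\{|g|\le K\}}$ and the lemma to $|g|\one_{\{|g|>K\}}$, and let $K\to\infty$ through the integers. The proof of Lemma \ref{lemmax} uses two auxiliary facts.

\begin{lem}\label{lemR}
Assume \eqref{E}. If $R$ is a kernel with $0\le R\le P$ and $\pi(R1)<1$, then $R^n1\to0$ pointwise.
\end{lem}
\begin{proof}
The decreasing limit $q$ of $R^n1$ satisfies $q=Rq\le Pq$. Hence $q\le\lim_nP^nq=\pi(q)$ everywhere. It follows that $\pi(q)=\pi(Rq)\le\pi(q)\pi(R1)$. So $\pi(q)=0$, and then $q=0$.
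\end{proof}

\begin{lem}\label{lemBC}
Let $(\HH_i)_{i\ge0}$ be a filtration, and let $I_i$ be disjoint random sets of labels, with $I_i$ measurable for $\HH_i$. For $v\in I_i$ let $(y_{v,n})_{n\ge0}$ be nonnegative $\HH_{i+1}$-measurable sequences, which are independent given $\HH_i$. Put $\overline y_{v,n}=\E(y_{v,n}\,|\,\HH_i)$. If $\E\sum_vy_{v,n}<\infty$ for each $n$ and $\E\sum_{v,n}(y_{v,n}\wedge1)^2<\infty$, then
\[
 \limsup_n\sum_v(y_{v,n}-\overline y_{v,n})\le0\quad\mbox{a.s.}
\]
\end{lem}
\begin{proof}
Let $D_n=\sum_i\sum_{v\in I_i}\big[y_{v,n}\wedge1-\E(y_{v,n}\wedge1\,|\,\HH_i)\big]$. The terms are orthogonal, so $\sum_n\E D_n^2<\infty$ and $D_n\to0$ a.s. Moreover, a.s.\ only finitely many pairs $(v,n)$ have $y_{v,n}>1$. For large $n$ the sum in the statement is therefore at most $D_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmax}]
Put $\E_\nu=\int\nu(dx)\E_x$, so that $\E_\nu Z_k=\rho^k\nu$. We shall check the moment conditions of Lemma \ref{lemBC} under $\E_\nu$; they then hold under $\P_x$ for $\nu$-a.e.\ $x$. In each application $\E_\nu\sum_vy_{v,n}\le\pi(g)$. For the second condition we use the bound
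\begin{equation}\label{geo}
 \sum_{k\ge0}\rho^k\big((\rho^{-k}t)\wedge1\big)^2\le C_\rho\,t,\qquad t\ge0,
\end{equation}
which follows by summing separately over $\rho^k\le t$ and $\rho^k>t$.

\medskip
\noindent{\bf Step 1. Reduction to a one-step minorization.}
Take $I_k=\T_k$, $\HH_k=\F_k$ and $y_{v,n}=\one_{\{v\in\T_n\}}\sum_iL_{vi}g(X_{vi})$. By \eqref{geo},
\[
 \E_\nu\sum_{v,n}(y_{v,n}\wedge1)^2=\sum_n\rho^n\,\E_\nu\big((\rho^{-n}\mu_1(g))\wedge1\big)^2\le C_\rho\pi(g).
\]
Lemma \ref{lemBC} gives $\mu_{n+1}(g)\le\mu_n(Pg)+o(1)$. Iterating, we get $\mu_{n+i}(g)\le\mu_n(P^ig)+o(1)$ for each $i$. Since $\pi(P^ig)=\pi(g)$, it suffices to prove the lemma for the process $(Z_{pn})_{n\ge0}$, for some fixed $p\geq1$. This process again satisfies \eqref{E}, and has the same $W$.

By \eqref{E}, $P$ is $\pi$-irreducible, and $\pi$ is invariant. As $\mathcal E$ is countably generated, the existence theorem for small sets (\cite[Theorem 5.2.2]{MT}) gives an integer $p$, a probability $\gamma$ and a function $s:E\to[0,1]$ such that $\pi(s)>0$ and $P^p(x,\cdot)\ge s(x)\gamma$. We may thus assume that $p=1$.

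Put $R(x,\cdot)=P(x,\cdot)-s(x)\gamma$. Iterating $\pi=\pi R+\pi(s)\gamma$ and using Lemma \ref{lemR}, we get $\pi=\pi(s)\sum_{j\ge0}\gamma R^j$. Hence
\begin{equation}\label{bj}
 \sum_{j\ge0}b_j=\frac{\pi(g)}{\pi(s)},\qquad\mbox{where } b_j=\gamma(R^jg).
\end{equation}
The function $\sum_nR^ng$ is integrable for each measure $\gamma R^j$, and is therefore finite $\pi$-a.e.

\medskip
\noindent{\bf Step 2. Grouping the particles by their last marked ancestor.}
Let $\alpha(x,y)\in[0,1]$ be a jointly measurable density of $s(x)\gamma(dy)$ with respect to $P(x,dy)$. Mark each child of type $y$ of a parent of type $x$ with probability $\alpha(x,y)$, independently, and include the marks in $\F_n$. This is the splitting technique of Athreya--Ney and Nummelin (see \cite[Chapter 5]{MT}), carried out on the tree.

The \emph{clan} of $w$ consists of $w$ and of the descendants reached from $w$ through unmarked particles only. Let $y_{w,n}$ be the sum of $L_ug(X_u)$ over the members $u\in\T_n$ of this clan. Then
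\[
 \mu_n(g)=y_{\varnothing,n}+\sum_{w\ \mathrm{marked}}y_{w,n},\qquad \E_xy_{\varnothing,n}=h(x)R^ng(x).
\]
By the end of Step 1, $y_{\varnothing,n}\to0$ $\P_x$-a.s.\ for $\nu$-a.e.\ $x$.

Let $I_i$ be the set of marked particles with exactly $i$ marked strict ancestors. Let $\HH_i$ be generated by the offspring, with types and marks, of all members of the clans of $\varnothing$ and of the particles in $I_0\cup\dots\cup I_{i-1}$. Given $\HH_i$, the clans of the particles in $I_i$ are independent. If $w\in I_i\cap\T_k$ has type $x$, then $(y_{w,k+j})_{j\ge0}$ has the law of $(\rho^{-k}y_{\varnothing,j})_{j\ge0}$ under $\P_x$.

Under $\E_\nu$, the types of the marked particles of generation $k\ge1$ have mean measure $\rho^k\pi(s)\gamma(dx)/h(x)$. By \eqref{geo} and \eqref{bj},
\[
 \E_\nu\sum_{w\ \mathrm{marked}}\ \sum_n(y_{w,n}\wedge1)^2\le C_\rho\,\pi(s)\sum_j\int\frac{\gamma(dx)}{h(x)}\,\E_xy_{\varnothing,j}=C_\rho\pi(g).
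\]
Lemma \ref{lemBC} now gives, with $|w|$ the generation of $w$,
\begin{equation}\label{step2}
 \mu_n(g)\le\sum_{w\ \mathrm{marked},\ |w|\le n}L_w\,R^{n-|w|}g(X_w)+o(1).
\end{equation}

\medskip
\noindent{\bf Step 3. Grouping the marked particles by their parent.}
The sum in \eqref{step2} equals $\sum_vy'_{v,n}$, where
\[
 y'_{v,n}=\sum_{i:\ vi\ \mathrm{marked}}L_{vi}\,R^{n-|v|-1}g(X_{vi})\quad\mbox{if }|v|<n,
\]
and $y'_{v,n}=0$ otherwise. For $v\in\T_k$ with $k<n$, the mean of $y'_{v,n}$ given $\F_k$ is $L_vs(X_v)b_{n-k-1}$. By \eqref{geo} and \eqref{bj} again,
\[
 \E_\nu\sum_{v,n}(y'_{v,n}\wedge1)^2\le C_\rho\sum_{j\ge0}\E_\nu y'_{\varnothing,j+1}=C_\rho\pi(g).
\]
Apply Lemma \ref{lemBC} with $I_k=\T_k$ and $\HH_k=\F_k$. Since $s\le1$ and $W_k\to W$, we conclude that
\[
 \limsup_n\mu_n(g)\le\lim_n\sum_{k<n}W_k\,b_{n-k-1}=\frac{W\pi(g)}{\pi(s)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th3} and of the corollaries}\label{sec7}

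\subsection{An embedded process in discrete time}
Fix $\delta>0$ and put $\rho=e^{\lambda\delta}$, $T=T_\delta$. We construct a process as in Section \ref{sec2}, with mean kernel $M'$, which satisfies \eqref{E} for suitable $h'$ and $\nu'$.

\emph{Particle systems.} Generation $n$ consists of the particles alive at time $n\delta$. The type of a particle is the last piece of its ancestral line, viewed as a right-continuous path $\omega:[0,\delta]\to E$; for $n=0$ we take a constant path. Put $h'(\omega)=h(\omega(\delta))$. For $|F|\le h'$, let $\widetilde F(x)$ be the mean of the sum of $F$ over generation $1$, starting from $x$. Then $|\widetilde F|\le\rho h$ and $(M')^nF(\omega)=T^{n-1}\widetilde F(\omega(\delta))$. So \eqref{E} follows from \eqref{Ec}, with $\nu'(F)=\rho^{-1}\nu(\widetilde F)$.

\emph{Superprocesses.} Write $\ell=\ell_\delta$ and $\Lambda=\Lambda_\delta$. The types are the measures $\eta$ with $0<\eta(h)<\infty$, the initial type is $Z_0$, and $h'(\eta)=\eta(h)$. The children of a particle of type $\eta$ are the atoms of a Poisson process of intensity $\eta\Lambda$, together with one child of type $\eta\ell$ if $\eta\ell\ne0$. By \eqref{super}, the sums of the types in the successive generations have the law of $(Z_{n\delta})_{n\ge0}$.

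With the convention $F(0)=0$, we have $M'F(\eta)=F(\eta\ell)+\eta\Lambda(F)$. On linear functionals $M'$ acts as $T$; in particular $M'h'=\rho h'$. Let $0\le F\le h'$ and $F_j(\eta)=F(\eta\ell^j)$. By induction,
\[
 (M')^nF(\eta)=F_n(\eta)+\sum_{j=0}^{n-1}\eta\,T^{n-1-j}\Lambda(F_j).
\]
Since $0\le\Lambda F_j\le\rho^{j+1}h$, \eqref{Ec} and Fatou's lemma give
\begin{equation}\label{lift}
 \liminf_n\rho^{-n}(M')^nF(\eta)\ge h'(\eta)\nu'(F),\qquad \nu'(F):=\sum_{j\ge0}\rho^{-j-1}\nu\Lambda(F_j).
\end{equation}
Let $R\varphi=\ell(h\varphi)/(\rho h)$. Then $R\le P_\delta$, and $\pi(R1)<1$ because $\nu\Lambda\ne0$. Using $\nu T=\rho\nu$ and the argument of Lemma \ref{lemR} for $P_\delta$, we find
\[
 \nu'(h')=\sum_{j\ge0}\rho^{-j-1}\nu(T-\ell)\ell^jh=\sum_{j\ge0}\big(\pi(R^j1)-\pi(R^{j+1}1)\big)=1 .
\]
Applying \eqref{lift} to both $F$ and $h'-F$ now proves \eqref{E}.

In both cases Theorem \ref{th2}(i) shows that, for $F/h'$ bounded,
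\begin{equation}\label{VF}
 V_n(F):=\rho^{-n}\sum_{u\in\T_n}F(X_u)\longrightarrow W\nu'(F)\quad\mbox{a.s.}
\end{equation}

\subsection{Proof of Theorem \ref{th3}}
(i) Take $F(\omega)=(hg)(\omega(\delta))$, respectively $F(\eta)=\eta(hg)$. Then $V_n(F)=\mu_{n\delta}(g)$, and comparing the limits of the means gives $\nu'(F)=\pi(g)$.

For the other parts we use the following observation. Suppose that the variables $V_n\ge0$ are integrable and $\F_{n\delta}$-measurable, and that $V_n\to V$ a.s. Then, with $n(t)=\lceil t/\delta\rceil$ and $t$ rational,
\begin{equation}\label{interp}
 \liminf_{t\to\infty}\E(V_{n(t)}\,|\,\F_t)\ge V\quad\mbox{a.s.}
\end{equation}
Indeed, for $t\ge k\delta$ the conditional expectation is at least $\E(\inf_{n\ge k}V_n\,|\,\F_t)$, which tends to $\inf_{n\ge k}V_n$ by L\'evy's theorem.

(ii) We may assume that $0\le g\le1$. For $V_n=\mu_{n\delta}(g)$ we have
\[
 \E(V_{n(t)}\,|\,\F_t)=\mu_t(P_{n(t)\delta-t}\,g)\le\mu_t(g)+\mu_t(E)\sup_{s\le\delta}\|P_sg-g\|_\infty .
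\]
Use (i) and \eqref{interp}, and let $\delta\to0$ along a sequence. This gives $\liminf_t\mu_t(g)\ge W\pi(g)$ a.s. The same bound for $1-g$ completes the proof.

(iii) Since $\mu_t(E)\to W$, it suffices by the portmanteau theorem to show that a.s.
\begin{equation}\label{open}
 \liminf_t\mu_t(O)\ge W\pi(O)\quad\mbox{for all open sets } O.
\end{equation}
For a superprocess this follows from (ii). Indeed, there is a countable family of nonnegative functions in $C_c(E)$ such that each $\one_O$ is an increasing limit of its members.

For a particle system, let $C$ be closed and put $F(\omega)=h'(\omega)\one_{\{\omega([0,\delta])\subset C\}}$. A particle counted in $V_{n(t)}(F)$ has its ancestor at time $t$ in $C$. So $\E(V_{n(t)}(F)\,|\,\F_t)\le\mu_t(C)$, and \eqref{VF} and \eqref{interp} give $\liminf_t\mu_t(C)\ge W\nu'(F)$.

Let $\Q^*$ be the probability $h'\nu'$ obtained for $\delta=1$. By the branching property and $T_th=e^{\lambda t}h$, we have $\nu'(F)=\Q^*(\omega([0,\delta])\subset C)$ for $\delta\le1$. Under $\Q^*$ the path is right-continuous and $\omega(0)$ has law $\pi$. Letting $\delta\to0$, we obtain $\liminf_t\mu_t(C)\ge W\pi(\operatorname{int}C)$ a.s. Apply this to the finite unions of closed balls with rational radii and centres in a countable dense set. This proves \eqref{open}.

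It remains to pass to real times. Under right-continuity of $\mu_t(g)$, or weak right-continuity of $\mu_t$, this is immediate. Under vague right-continuity we get vague convergence along the reals. We also have
\[
 \mu_t(E)=\sup\{\mu_t(g):g\in C_c(E),\ 0\le g\le1\}\le\sup\{\mu_s(E):s\ge t,\ s\mbox{ rational}\}.
\]
Hence $\limsup_t\mu_t(E)\le W$, and the convergence is weak. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
We use the following facts on product-critical operators (\cite[Sections 4.3 and 4.9]{Pinsky}). The semigroup $(P_t)$ is that of the diffusion with generator $\mathcal L^h=\mathcal L+a\nabla\ln h\cdot\nabla$. This diffusion is conservative and positive recurrent, and $P_tg(x)\to\int_Dgh\tilde h\,dx$ for every $x$ and every bounded measurable $g$. Thus \eqref{Ec} holds with $\nu=\tilde h\,dx$.

For $g\in C_c^2(D)$, Dynkin's formula gives $\|P_sg-g\|_\infty\le s\|\mathcal L^hg\|_\infty$. By density, $\|P_sg-g\|_\infty\to0$ for all $g\in C_c(D)$. As $h$ is continuous, $\mu_t$ is vaguely right-continuous. Theorem \ref{th3}(iii) shows that a.s.\ $\mu_t\to W\pi$ weakly, and we integrate the bounded, $\pi$-a.e.\ continuous function $f/h$.
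\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The chain $P$ is irreducible, aperiodic and positive recurrent, so \eqref{E} holds. Since $\nu$ charges every point, Theorem \ref{th2}(ii) holds for every $x$. Apply it to $f$ and to the indicator of each point, and conclude by Scheff\'e's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
We use the usual embedding in continuous time. Adjoin an isolated colour $*$ with $J(*,\cdot)=U_0$, and start from one particle of colour $*$. Particles neither move nor die. A particle of colour $x$ gives birth, at rate one, to a particle whose colour has law $J(x,\cdot)$. If $t_n$ is the $n$th birth time and $t_0=0$, then $(Z_{t_n}J)_{n\ge0}$ has the law of $(U_n)_{n\ge0}$.

Here $h=1$, $\lambda=1$ and $P_t=e^{t(J-I)}=e^{2t(J'-I)}$, where $J'=(I+J)/2$. The kernel $J'$ is aperiodic and positive Harris recurrent, so its powers converge to $\pi$ in total variation from every point (\cite[Theorem 13.3.3]{MT}). Hence \eqref{Ec} holds. Moreover $\|P_s\varphi-\varphi\|_\infty\le2s\|\varphi\|_\infty$ for every bounded $\varphi$, and $W>0$ a.s.\ because the population size is a Yule process. By Theorem \ref{th3}(ii),
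\[
 \frac{Z_{t_n}(Jg)}{n+1}=\frac{\mu_{t_n}(Jg)}{\mu_{t_n}(1)}\longrightarrow\pi(Jg)=\pi(g)\quad\mbox{a.s.}\qedhere
\]
\end{proof}

\end{document}
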